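\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\def\frp{\mathfrak{p}}
\def\one{\mathbf{1}}
\def\sat{\mathrm{sat}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Discreteness of $F$-thresholds with real coefficients}
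\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $F$-jumping exponents of an ideal are known to be discrete and
rational on every $F$-finite log $\QQ$-Gorenstein pair with rational
coefficients. We extend this to real coefficients whose base $p$
expansion is almost periodic: the exponents are then discrete and
almost periodic. In dimension two, discreteness holds for all real
coefficients. In dimension three it fails, even for regular rings. We
construct $f\in\FF_p[[x,y,z]]$ such that for almost every $\alpha>0$,
the jumping exponents of $t\mapsto\tau((xy)^{\alpha}f^t)$ have an
accumulation point.
\end{abstract}

\maketitle

\section{Introduction}

Birational geometry makes constant use of pairs with real
coefficients. For multiplier ideals, such coefficients cause no
difficulty. Suppose that $\fra$ and $\frb$ are nonzero ideals on an
excellent regular scheme $X$ over $\QQ$, and that on a log resolution
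$\pi\colon X'\to X$ they define the divisors $\sum a_iE_i$ and
$\sum b_iE_i$. For a fixed real number $\alpha>0$, the ideal
\[
\mathcal{J}(\frb^{\alpha}\fra^t)=\pi_*\cO_{X'}\Big(K_{X'/X}-
\sum_i\lfloor \alpha b_i+ta_i\rfloor E_i\Big)
\]
can jump at $t$ only if $\alpha b_i+ta_i\in\ZZ$ for some $i$ with
$a_i\neq0$. Hence the jumps are discrete, whether or not $\alpha$ is
rational, and whether or not $X$ is of finite type over a field.

In characteristic $p$, the corresponding objects are the test ideals of
Hara and Yoshida \cite{HY}. Their jumps are the $F$-jumping exponents,
also known in regular rings as $F$-thresholds. Blickle,
Musta\c{t}\u{a} and Smith \cite[Theorem~3.1]{BMS1} proved that the
$F$-jumping exponents of an ideal are discrete and rational if the ring
is regular and essentially of finite type over an $F$-finite field.
After work in \cite{BMS2,KLZ,BSTZ,STZ}, Schwede and Tucker \cite{ST}
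obtained the same conclusion for every $F$-finite normal domain $R$
with a $\QQ$-divisor $\Delta$ such that $K_R+\Delta$ is $\QQ$-Cartier.
In another direction, Schwede \cite{Sc} proved discreteness with
\emph{real} coefficients, provided that $R$ is essentially of finite
type over a perfect field. Varieties that are not $\QQ$-Gorenstein
raise different issues, for which we refer to \cite{GS,Aj,W}.

These results suggest a common generalization, namely discreteness for
real coefficients on arbitrary $F$-finite rings. We prove it for a
large class of irrational coefficients, and then show that it is false
in general.

Say that $\alpha\in\RR_{>0}^r$ is \emph{almost periodic} if, after
finitely many digits of its base $p$ expansion are discarded, every
string of digits that occurs does so infinitely often and with bounded
gaps. Rational vectors have this property, and for $r=1$ the almost
periodic numbers form a set of Hausdorff dimension one. Let
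$(R,\Delta)$ be as in the theorem of Schwede and Tucker. We show in
Theorem~\ref{thm.main} that if $\alpha$ is almost periodic, then the
jumping exponents of
\[
t\longmapsto\tau(R,\Delta;\frb_1^{\alpha_1}\cdots\frb_r^{\alpha_r}\fra^t)
\]
are discrete and almost periodic. They are rational when $\alpha$ is,
so we recover the results of \cite{BMS1} and \cite{ST} quoted above,
without using them. If $\dim R\leq2$, we get discreteness for every
$\alpha$.

On the other hand, Theorem~\ref{thm.acc} gives, for every $p$, a power
series $f\in\FF_p[[x,y,z]]$ such that the jumping exponents of
$t\mapsto\tau((xy)^{\alpha}f^t)$ accumulate for almost every $\alpha$.
Here the ring is regular and of the smallest possible dimension, the
boundary has simple normal crossings, and the ideal is principal.
Moreover, $f$ can be chosen to work for any prescribed $\alpha$ whose
expansion contains all finite strings of digits. Thus the finite type
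hypothesis of \cite{BMS1}, which is superfluous for rational
coefficients, cannot be dropped for real ones.

The key to the positive result is Proposition~\ref{prop.key}, a
finiteness statement for all the test ideals attached to the orbit
closure of $\alpha$ under multiplication by $p$. It starts from the
digit-by-digit recursion for mixed test ideals, which was used in the
finite type case by P\'erez \cite{Pe} (see also \cite{CS}). In place of
the degree bound of \cite{BMS1}, we use induction on the dimension
together with a uniform power of the maximal ideal. This idea comes
from Gabber's proof \cite{Ga} of the stabilization theorem for a single
Cartier operator (see also \cite{BB}).

In Section~\ref{sec.back} we collect what we need about test ideals and
almost periodic sequences. We prove the positive results in
Section~\ref{sec.disc}, and we construct the counterexample in
Section~\ref{sec.acc}.

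\section{Generalized test ideals and almost periodic exponents}\label{sec.back}

All rings are Noetherian of characteristic $p>0$. For a sequence of
ideals $\frc=(\frc_1,\ldots,\frc_s)$ and $n\in\NN^s$, we write
$\frc^n=\frc_1^{n_1}\cdots\frc_s^{n_s}$. We put $\one=(1,\ldots,1)$ and
$\{t\}=t-\lfloor t\rfloor$. Roundings of vectors, and both weak and
strict inequalities between vectors, are taken in every coordinate.

\subsection{The modules $\tau(M;\frc^c)$}
It is convenient to work with the Cartier modules of \cite{BB,Bl}. In
this paper, a \emph{Cartier module} is a finitely generated $R$-module
$M$ with a \emph{surjective} additive map $\kappa\colon M\to M$ such
that $\kappa(u^pv)=u\kappa(v)$ for $u\in R$ and $v\in M$. If $N$ is a
submodule of $M$, then so is $\kappa(N)$, and for every ideal $I$ we
have
\begin{equation}\label{eq.proj}
\kappa(I^{[p]}N)=I\kappa(N).
\end{equation}
The rule $\kappa(v/u)=\kappa(u^{p-1}v)/u$ extends $\kappa$ to every
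localization of $M$, and the formation of $\kappa(N)$ commutes with
localization.

\begin{definition}
For $c\in\RR_{\geq0}^s$, let
\[
\tau(M;\frc^c)=\sum_{e\geq0}\ \sum_{n\in\NN^s,\ n>p^ec}\kappa^e(\frc^nM).
\]
\end{definition}

These modules decrease with $c$ and commute with localization. They
also have the other familiar properties of test ideals.

\begin{lemma}\label{lem.basic}
Let $c\in\RR_{\geq0}^s$.
\begin{enumerate}
\item There is $\epsilon>0$ such that
$\tau(M;\frc^{c+\epsilon\one})=\tau(M;\frc^c)$. In particular,
$\tau(M;\frc^{c'})\supseteq\tau(M;\frc^c)$ for all $c'$ close to $c$.
\item We have $\kappa(\tau(M;\frc^{pc}))=\tau(M;\frc^c)$.
\item If $\frc_i$ is generated by $m$ elements and $c_i\geq m-1$, then
replacing $c_i$ by $c_i+1$ multiplies $\tau(M;\frc^c)$ by $\frc_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $M$ is Noetherian, finitely many terms suffice in the sum
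defining $\tau(M;\frc^c)$. The corresponding strict inequalities
survive a small increase of $c$, which gives (1).

The left-hand side of (2) is the sum of those terms of
$\tau(M;\frc^c)$ that have $e\geq1$. The terms with $e=0$ are
redundant, because
$\frc^nM=\kappa((\frc^n)^{[p]}M)\subseteq\kappa(\frc^{pn}M)$.

For (3), note that if $n_i>p^ec_i$, then $n_i+p^e>mp^e$. Therefore
$\frc_i^{n_i+p^e}=\frc_i^{[p^e]}\frc_i^{n_i}$, and we apply
(\ref{eq.proj}) to each term.
\end{proof}

Fix ideals $\frb=(\frb_1,\ldots,\frb_r)$ and $\fra$, and a vector
$\alpha\in\RR_{>0}^r$ (we allow $r=0$). A number $\beta>0$ is a
\emph{jumping exponent} of $t\mapsto\tau(M;\frb^{\alpha}\fra^t)$ if the
value at $\beta$ differs from the value at every $t<\beta$. We use the
same term for test ideals. A set of exponents is \emph{discrete} if it
meets every bounded interval in a finite set.

\subsection{The connection with test ideals of pairs}
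Let $R$ be an $F$-finite normal domain, $\Delta$ an effective
$\QQ$-divisor such that $K_R+\Delta$ is $\QQ$-Cartier, and
$\frc_1,\ldots,\frc_s$ nonzero ideals. Test ideals commute with
localization, so in order to study their jumps we may pass to a finite
affine cover of $\Spec R$. We may therefore assume that $K_R$ is
effective, that $\ell(K_R+\Delta)=\dv(h)$ for some $\ell\geq1$ and
$h\in R$, and that the trace of Frobenius is given as a nonzero
additive map $\Tr\colon\omega\to\omega$ on $\omega=R(K_R)$, with
$\Tr(u^pv)=u\Tr(v)$.

We recall two standard consequences of the existence of test elements
(see \cite[Section~2]{BST}, \cite{ST} and \cite[Section~2]{GS}). First,
there is a smallest nonzero submodule $M\subseteq\omega$ such that
$\Tr(M)\subseteq M$. By minimality $\Tr(M)=M$, so $M$ is a Cartier
module. Second, for every $c$ there is a nonzero ideal all of whose
nonzero elements $d$ satisfy
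\begin{equation}\label{eq.std}
\tau(R,\Delta;\frc^c)=\sum_{e\geq0}\Tr^e\Big(d\,\frc^{\lceil p^ec\rceil}
R\big(\lceil K_R-p^e(K_R+\Delta)\rceil\big)\Big).
\end{equation}

\begin{proposition}\label{prop.compare}
With this notation,
$\tau(R,\Delta;\frc^c)=\tau(M;h^{1/\ell}\frc^c)$.
\end{proposition}

\begin{proof}
The divisorial module in (\ref{eq.std}) lies between
$h^{\lceil p^e/\ell\rceil}\omega$ and
$h^{\lceil p^e/\ell\rceil-1}\omega$. Applying (\ref{eq.std}) to both
$d$ and $hd$, we get
\[
\tau(R,\Delta;\frc^c)=\sum_{e\geq0}
\Tr^e\big(d\,h^{\lceil p^e/\ell\rceil}\frc^{\lceil p^ec\rceil}\omega\big).
\]
We may choose $d$ such that $d\omega\subseteq h\frc^{\one}M$, which
gives the inclusion ``$\subseteq$''. For the other inclusion, the
minimality of $M$ implies $M\subseteq\sum_{j\geq0}\Tr^j(d\omega)$. If
$n_0>p^e/\ell$ and $n>p^ec$, it follows that
\[
\Tr^e(h^{n_0}\frc^nM)\subseteq
\sum_{j\geq0}\Tr^{e+j}\big(d\,h^{p^jn_0}\frc^{p^jn}\omega\big)
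\subseteq\tau(R,\Delta;\frc^c).\qedhere
\]
\end{proof}

\subsection{Almost periodic vectors}
Let $\Sigma=\{0,\ldots,p-1\}^r$, and let $\Omega$ be the compact space
of sequences $\xi=(\xi_1,\xi_2,\ldots)$ in $\Sigma$. We denote the
shift by $\sigma$, and we put
$[\xi]=\sum_{j\geq1}\xi_jp^{-j}\in[0,1]^r$. Thus
$p[\xi]=\xi_1+[\sigma\xi]$. The \emph{digit sequence} of
$\alpha\in\RR_{\geq0}^r$ is given by
$\xi_j=\lfloor p\{p^{j-1}\alpha\}\rfloor$. It satisfies
$[\sigma^e\xi]=\{p^e\alpha\}$ for all $e\geq0$.

A \emph{minimal set} of a continuous self-map of a compact metric space
is a nonempty closed subset that is mapped into itself, and that is
minimal with these properties. Minimal sets exist by Zorn's Lemma, and
an equivariant continuous map takes minimal sets onto minimal sets. By
passing to complements, we see that a minimal set $X\subseteq\Omega$
has the following property:
\begin{itemize}
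\item[$(*)$] If $O$ is a nonempty open subset of $X$ that contains
every $\xi\in X$ with $\sigma\xi\in O$, then $O=X$.
\end{itemize}

\begin{definition}
A vector $\alpha$ with digit sequence $\xi$ is \emph{almost periodic}
if $\sigma^e\xi$ lies in a minimal set for some $e$.
\end{definition}

By Birkhoff's classical description of minimal sets, this is the
bounded gap condition from the Introduction.

\begin{example}\label{ex.ap}
A vector is rational precisely when some $\sigma^e\xi$ lies in a finite
minimal set. Irrational almost periodic numbers include the one whose
digits form the Thue--Morse sequence, and the Sturmian numbers
$\sum_{j\geq1}p^{-\lfloor j\rho\rfloor}$, with $\rho>1$ irrational. For
$r=1$, there are minimal sets of entropy arbitrarily close to $\log p$
\cite{Gr}, and the image in $[0,1]$ of such a set has Hausdorff
dimension equal to its entropy divided by $\log p$ \cite{Fu}. Hence the
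almost periodic numbers form a set of Hausdorff dimension one.
\end{example}

The next lemma says that finite automata preserve almost periodicity.
This is a result of Pritykin \cite{Pr}. We include a short proof of the
form that we need.

\begin{lemma}\label{lem.skew}
Let $X\subseteq\Omega$ be a minimal set, $S$ a finite set, and
$\delta\colon X\times S\to S$ a continuous map. Every orbit of the map
$\Theta(\xi,s)=(\sigma\xi,\delta(\xi,s))$ enters a minimal set of
$\Theta$.
\end{lemma}

\begin{proof}
Write $\Theta^e(\xi,s)=(\sigma^e\xi,\delta_e(\xi)s)$, with
$\delta_e(\xi)\colon S\to S$. Let $\rho$ be the least cardinality of
the image of any $\delta_e(\xi)$. By $(*)$, for every $\xi$ this value
is attained for some $e$, and then also for all larger $e$. By
compactness, a single value $e=L$ works for all $\xi\in X$.

Let $Y\subseteq X\times S^{\rho}$ be the compact set of those
$(\xi,s_1,\ldots,s_{\rho})$ such that the $s_i$ list the image of
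$\delta_L(\xi)$. The image of $\delta_{L+1}(\xi)$ is contained in that
of $\delta_L(\sigma\xi)$, hence equal to it. Therefore
\[
(\xi,(s_i)_i)\longmapsto\big(\sigma\xi,(\delta(\sigma^L\xi,s_i))_i\big)
\]
maps $Y$ to itself. It commutes with permutations of the $s_i$, and
these act transitively on the fibers of $Y\to X$. A minimal set in $Y$
surjects onto $X$, so its permutations cover $Y$. Thus $Y$ is a union
of minimal sets. Finally, the map
$(\xi,(s_i)_i)\mapsto(\sigma^L\xi,s_1)$ from $Y$ to $X\times S$ is
equivariant, and its image is $\Theta^L(X\times S)$.
\end{proof}

\begin{remark}\label{rem.rational}
If $\alpha$ is almost periodic, then so is $(1/\ell,\alpha)$ for every
integer $\ell\geq1$. Indeed, the $(j+1)$st digit of $1/\ell$ is a
function of $p^j$ modulo $\ell$, so we may apply the lemma with
$S=\ZZ/\ell\ZZ$ and $\delta(\xi,s)=ps$.
\end{remark}

\section{Discreteness and almost periodicity}\label{sec.disc}

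Our main positive result is the following.

\begin{theorem}\label{thm.main}
Let $R$ be an $F$-finite normal domain, and let $\Delta$ be an
effective $\QQ$-divisor such that $K_R+\Delta$ is $\QQ$-Cartier. Given
nonzero ideals $\frb_1,\ldots,\frb_r,\fra$ and $\alpha\in\RR_{>0}^r$,
consider the jumping exponents of
$t\mapsto\tau(R,\Delta;\frb^{\alpha}\fra^t)$.
\begin{enumerate}
\item If $\alpha$ is almost periodic, then they form a discrete set.
\item If $\alpha$ is almost periodic and $\beta$ is a jumping exponent,
then $(\alpha,\beta)$ is almost periodic. If $\alpha$ is rational, then
so is $\beta$.
\item If $\dim R\leq2$, then they form a discrete set for every
$\alpha$.
\end{enumerate}
Moreover, \textup{(1)} and \textup{(2)} hold for
$t\mapsto\tau(M;\frb^{\alpha}\fra^t)$, where $M$ is any Cartier module
over any Noetherian ring of characteristic $p$.
\end{theorem}

We begin with an arbitrary Cartier module $M$. Choose $m\geq1$ such
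that each of $\frb_1,\ldots,\frb_r,\fra$ is generated by $m$ elements.
For $\xi\in\Omega$ and $t\in[0,1)$, put
\[
N(\xi,t)=\tau\big(M;\frb^{(m-1)\one+[\xi]}\fra^{m-1+t}\big),
\qquad
\cC(\xi)=\{N(\xi,t)\mid 0\leq t<1\}.
\]
Each $\cC(\xi)$ is a chain of submodules. By Lemma~\ref{lem.basic}(1),
all its members are attained with $t\in\ZZ[1/p]$.

Let $k=(p-1)(m-1)$. For $u\in\Sigma$ and $v\in\{0,\ldots,p-1\}$, define
an operator on the submodules of $M$ by
\[
T_{u,v}(N)=\kappa\big(\frb^{u+k\one}\fra^{v+k}N\big).
\]
These finitely many operators preserve inclusions, commute with
localization, and satisfy $T_{u,v}(I^{[p]}N)=I\,T_{u,v}(N)$. Parts (2)
and (3) of Lemma~\ref{lem.basic} give
\begin{equation}\label{eq.rec}
N(\xi,t)=T_{\xi_1,\lfloor pt\rfloor}\big(N(\sigma\xi,\{pt\})\big).
\end{equation}
They also show that if $\xi$ is the digit sequence of $\alpha$, and if
$p^et$ and all the $p^e\alpha_i$ are at least $m-1$, then
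\begin{equation}\label{eq.red}
\tau(M;\frb^{\alpha}\fra^t)=\kappa^e\Big(
\frb^{\lfloor p^e\alpha\rfloor-(m-1)\one}\,
\fra^{\lfloor p^et\rfloor-(m-1)}\,N(\sigma^e\xi,\{p^et\})\Big).
\end{equation}

Call a set $\cF$ of submodules of $M$ \emph{admissible} if it has a
finite subset $\cF_0$ with the following property: every member of
$\cF$ is the last term of a finite sequence in $\cF$ that starts in
$\cF_0$, and in which each later term is obtained from the preceding
one by some $T_{u,v}$. We do not require $\cF$ to be stable under these
operators. For a prime $\frp$, we write
$\cF_{\frp}=\{N_{\frp}\mid N\in\cF\}$. If $\cF$ is admissible, then so
is $\cF_{\frp}$.

\begin{lemma}\label{lem.spread}
If $\cF$ is admissible, then the set $V$ of primes $\frp$ for which
$\cF_{\frp}$ is finite is open in $\Spec R$. Moreover, the members of
$\cF$ have only finitely many distinct restrictions to $V$.
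\end{lemma}

\begin{proof}
Fix $\frp\in V$. For $N\in\cF$, let $N^*$ be the inverse image of
$N_{\frp}$ in $M$. There are finitely many such modules. Consider the
equalities
\begin{align*}
N&=N^* &&\text{for }N\in\cF_0,\\
T_{u,v}(N^*)&=(T_{u,v}N)^*&&\text{whenever }N\text{ and }T_{u,v}N
\text{ lie in }\cF.
\end{align*}
They involve finitely many pairs of submodules, and they hold after
localizing at $\frp$. Hence they hold after inverting a single element
$g\notin\frp$. Induction along the sequences in the definition of
admissibility gives $N_g=(N^*)_g$ for every $N\in\cF$. Thus $\cF$ has
finitely many restrictions to $\Spec R_g$. This shows that $V$ is open,
and the second assertion follows since $V$ is quasi-compact.
\end{proof}

\begin{lemma}\label{lem.chain}
Suppose that $(R,\frm)$ is local, that $\cF$ is admissible, and that
$\cF_{\frp}$ is finite for every prime $\frp\neq\frm$. Then there is a
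finite upper bound for the cardinalities of the chains in $\cF$.
\end{lemma}

\begin{proof}
The saturation $N^{\sat}=\bigcup_j(N:_M\frm^j)$ of a submodule $N$
depends only on the restriction of $N$ to the punctured spectrum. By
Lemma~\ref{lem.spread}, the set $\cS=\{N^{\sat}\mid N\in\cF\}$ is
finite. We can therefore choose $C\geq1$ such that
$\frm^CL^{\sat}\subseteq L$ whenever $L\in\cF_0$, or $L=T_{u,v}(S)$
with $S\in\cS$.

We claim that $\frm^{2C}N^{\sat}\subseteq N$ for all $N\in\cF$. This
holds for $N\in\cF_0$. Suppose that it holds for some $N\in\cF$, and
put $S=N^{\sat}$ and $T=T_{u,v}$. Since
$(\frm^C)^{[p]}\subseteq\frm^{2C}$, we have
\[
T(N)\supseteq T\big((\frm^C)^{[p]}S\big)=\frm^CT(S)
\supseteq\frm^{2C}T(S)^{\sat}=\frm^{2C}T(N)^{\sat}.
\]
The last equality holds because $T$ commutes with localization. The
claim follows by induction. We conclude that a chain in $\cF$ has at
most $\sum_{S\in\cS}\big(1+{\rm length}(S/\frm^{2C}S)\big)$ members.
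\end{proof}

Lemma~\ref{lem.chain} assumes finiteness but yields only a bound on
chains, so it cannot be iterated as it stands. Over a minimal set, the
two conditions turn out to be equivalent.

\begin{proposition}\label{prop.key}
If $X\subseteq\Omega$ is a minimal set, then
$\cF=\bigcup_{\xi\in X}\cC(\xi)$ is finite, and $\xi\mapsto\cC(\xi)$ is
locally constant on $X$.
\end{proposition}

\begin{proof}
We show first that for every $t\in\ZZ[1/p]\cap[0,1)$, the map
$\xi\mapsto N(\xi,t)$ is locally constant on $X$. By (\ref{eq.rec}) and
induction on the denominator of $t$, it is enough to treat $t=0$. Let
$O\subseteq X$ be the open set of points near which $N(\cdot,0)$ is
constant. Since $M$ is Noetherian, we can choose $\xi\in X$ with
$N(\xi,0)$ maximal. By Lemma~\ref{lem.basic}(1), we have
$N(\eta,0)\supseteq N(\xi,0)$ for all $\eta\in X$ close to $\xi$, hence
$\xi\in O$. Moreover, (\ref{eq.rec}) shows that $\sigma\eta\in O$
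implies $\eta\in O$. Therefore $O=X$ by $(*)$.

In particular, $\cF_0=\{N(\xi,0)\mid\xi\in X\}$ is finite, since $X$ is
compact. It follows from (\ref{eq.rec}) that $\cF$ is admissible.

Next, we show that the proposition holds whenever the cardinalities of
the chains $\cC(\xi)$, for $\xi\in X$, have a finite upper bound.
Choose $\xi$ such that $\cC(\xi)$ has the largest cardinality. Its
members are attained at finitely many $t\in\ZZ[1/p]$, so the first
paragraph gives $\cC(\eta)\supseteq\cC(\xi)$ for all $\eta\in X$ close
to $\xi$. By the choice of $\xi$, equality holds. Thus the open set of
points near which $\cC$ is constant is nonempty. By (\ref{eq.rec}) we
have
\[
\cC(\eta)=\{T_{\eta_1,v}(N)\mid 0\leq v<p,\ N\in\cC(\sigma\eta)\},
\]
so $(*)$ applies to this open set. Hence $\cC$ is locally constant on
$X$, and $\cF$ is finite by compactness.

We now prove the proposition for local rings, by induction on the
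dimension. For every nonmaximal prime $\frp$, the set $\cF_{\frp}$ is
finite by induction (in dimension zero there are no such primes).
Lemma~\ref{lem.chain} then provides the required bound. For an
arbitrary ring $R$, we deduce that all $\cF_{\frp}$ are finite. Hence
$\cF$ is finite by Lemma~\ref{lem.spread}, and the previous paragraph
shows that $\cC$ is locally constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Proposition~\ref{prop.compare} and Remark~\ref{rem.rational}, after
passing to a finite affine cover and adding $(h)$ to the list $\frb$,
it is enough to consider the modules $\tau(M;\frb^{\alpha}\fra^t)$. In
(3), we may assume that $M$ is torsion-free of rank one. Let $\xi$ be
the digit sequence of $\alpha$.

Observe first that the jumping exponents are discrete as soon as
$\cC(\sigma^e\xi)$ is finite for all large $e$. Indeed,
$\tau(M;\frb^{\alpha}\fra^t)$ is constant for $t$ in some interval
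$[0,\epsilon]$. If $e$ is large, then (\ref{eq.red}) applies to all
$t\geq\epsilon$, and shows that only finitely many modules occur when
$t$ is bounded.

Suppose now that $\alpha$ is almost periodic, so that $\sigma^e\xi$
lies in a minimal set $X$ for all large $e$. Assertion (1) follows from
the above observation and Proposition~\ref{prop.key}.

For (2), we show that a finite automaton produces the digits of $\beta$
from those of $\alpha$. Let $\cF$ be the finite set in
Proposition~\ref{prop.key}. For $\eta\in X$ and $L\in\cC(\eta)$, let
$v(\eta,L)$ be the least digit $v$ such that $T_{\eta_1,v}(L')=L$ for
some $L'\in\cC(\sigma\eta)$. Let $\delta(\eta,L)$ be the largest such
$L'$ for this $v$. If $L\in\cF\smallsetminus\cC(\eta)$, we put
$v(\eta,L)=0$ and $\delta(\eta,L)=L$. Since $\cC$ is locally constant,
both maps are continuous on $X\times\cF$. It follows from
(\ref{eq.rec}) that if $t$ is the least number with $N(\eta,t)=L$, then
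\begin{equation}\label{eq.aut}
\lfloor pt\rfloor=v(\eta,L)\quad\text{and}\quad
N(\sigma\eta,\{pt\})=\delta(\eta,L).
\end{equation}

If $\beta\in\ZZ[1/p]$, then its digits are eventually zero and (2) is
clear. Otherwise, put $L_e=N(\sigma^e\xi,\{p^e\beta\})$ for large $e$.
Comparing (\ref{eq.red}) at $\beta$ and just below $\beta$, we see that
$\{p^e\beta\}$ is the least $t$ with $N(\sigma^e\xi,t)=L_e$. By
(\ref{eq.aut}), the points $(\sigma^e\xi,L_e)$ form an orbit of
$\Theta(\eta,L)=(\sigma\eta,\delta(\eta,L))$, and the $(e+1)$st digit
of $\beta$ is $v(\sigma^e\xi,L_e)$. This orbit enters a minimal set by
Lemma~\ref{lem.skew}. Recording the values of $(\eta_1,v(\eta,L))$
along orbits defines a continuous equivariant map from $X\times\cF$ to
the space of sequences in $\{0,\ldots,p-1\}^{r+1}$. Therefore
$(\alpha,\beta)$ is almost periodic. If $\alpha$ is rational, then
$X\times\cF$ is finite. The orbit is then eventually periodic, and
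$\beta$ is rational.

For (3), let $\cF$ instead be the union of the $\cC(\eta)$, where
$\eta$ runs over the digit sequences of all points of $[0,1)^r$. By
Lemma~\ref{lem.basic}(1), each member of $\cF$ has the form
$N(\eta,t)$ with $\eta$ eventually zero and $t\in\ZZ[1/p]$. Hence $\cF$
is admissible by (\ref{eq.rec}), with $\cF_0=\{N(0,0)\}$. All its
members lie between $M$ and the nonzero module
$(\frb^{\one}\fra)^{m}M$. If $\frp$ has height at most one, then
$R_{\frp}$ is a field or a discrete valuation ring. Since $M$ is
torsion-free of rank one, it follows that $\cF_{\frp}$ is finite. The
complement of the open set $V$ in Lemma~\ref{lem.spread} thus consists
of finitely many maximal ideals of height two. A chain in $\cF$ has
finitely many restrictions to $V$, and by Lemma~\ref{lem.chain} it has
finitely many localizations at each of these maximal ideals. Therefore
every chain in $\cF$ is finite. This applies to each
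$\cC(\sigma^e\xi)$, and (3) follows from our initial observation.
\end{proof}

\section{Accumulation in dimension three}\label{sec.acc}

In this section $R=\FF_p[[x,y,z]]$. Since $R$ is regular, we can use
the description of test ideals in \cite[Section~2]{BMS1}. If
$I^{[1/q]}$ denotes the smallest ideal $J$ with $I\subseteq J^{[q]}$,
then for nonzero $f,g\in R$ we have
\[
\tau(g^{\alpha}f^t)=\bigcup_{q=p^e}
\big(g^{\lceil\alpha q\rceil}f^{\lceil tq\rceil}\big)^{[1/q]},
\]
and the union is increasing. In particular,
$\tau(g^{b/q}f^{a/q})=(g^bf^a)^{[1/q]}$ for $a,b\in\NN$.

A real number $\alpha$ is \emph{disjunctive} if its base $p$ expansion
contains every finite string of digits, that is, if the numbers
$\{p^e\alpha\}$ are dense in $[0,1]$. By Borel's theorem on normal
numbers, almost every number is disjunctive.

\begin{theorem}\label{thm.acc}
There is $f\in\FF_p[[x,y,z]]$ such that for Lebesgue-almost every
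$\alpha>0$, the jumping exponents of
$t\mapsto\tau((xy)^{\alpha}f^t)$ accumulate at $(1-\{\alpha\})/p^{10}$.
Given a disjunctive number $\alpha_0>0$, one can choose $f$ so that
this also holds for $\alpha=\alpha_0$.
\end{theorem}

Put $P=p^2$ and $A=P^5=p^{10}$. Consider the Laurent polynomial in $w$
\[
G(w)=\lambda\big(1+w^{1-P^3}+w^{1-P^4}+w^{1-2P^4}+zw^2\big)-w^{-P^5},
\]
whose exponents lie in $[-A,A]$. For a suitable
$\lambda\in\FF_p[[z]]$, we will take
\[
f=(xy)^AG(x/y).
\]
Let $\gamma(n)$ be the coefficient of $w^0$ in $G^n$. We will arrange
that the $\gamma(n)$ are never zero, but sometimes vanish to extremely
high order at $z=0$. We compute them by reading the digits of $n$, a
standard method for constant terms modulo $p$ (see, for example,
\cite{RZ}).

\begin{lemma}\label{lem.walk}
Let $0=e_0<e_1<\cdots<e_s$ be integers whose gaps $d_i=e_i-e_{i-1}$
satisfy $d_1=5$ and $d_i\in\{3,4\}$ for $i\geq2$. If
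$n=\sum_{i=0}^sP^{e_i}$, then
\[
\gamma(n)=\lambda^{n-1}\Big(\lambda-\sum_{i:\ d_i=4}z^{P^{e_i}}\Big).
\]
\end{lemma}

\begin{proof}
Write the exponents of the six terms of $G$ in the form
$j-kP^{\delta}$, as follows:
\[
\begin{array}{c|cccccc}
\text{coefficient}&\lambda&\lambda&\lambda&\lambda&\lambda z&-1\\ \hline
j&0&1&1&1&2&0\\
k&0&1&1&2&0&1\\
\delta& &3&4&4& &5
\end{array}
\]
We have $G^n=\prod_iG^{P^{e_i}}$, and the $i$th factor is the sum of
the $P^{e_i}$th powers of these six terms. A choice of one term
$(j_i,k_i,\delta_i)$ from each factor contributes to $\gamma(n)$
exactly when
\begin{equation}\label{eq.digits}
\sum_ij_iP^{e_i}=\sum_{i:\ k_i\neq0}k_iP^{e_i+\delta_i}.
\end{equation}
The gaps are at least $3$ and $\delta_i\in\{3,4,5\}$, so the exponents
$e_i+\delta_i$ are distinct. As $P>2$, both sides of (\ref{eq.digits})
are base $P$ expansions. Two consecutive gaps add up to at least $6$,
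so $e_i+\delta_i=e_{i'}$ is possible only for $i'=i+1$. Therefore
(\ref{eq.digits}) holds if and only if $j_0=k_s=0$ and, for every
$i<s$, we have $j_{i+1}=k_i$, with $\delta_i=d_{i+1}$ when $k_i\neq0$.

The last column of the table can be used only for $i=0$, since it
requires a gap of $5$. If it is not used, then the first column is
chosen for all $i$, and this contributes $\lambda^n$. If it is used,
then the sequence $(j_0,\ldots,j_s)$ has the form
$(0,1,\ldots,1,2,0,\ldots,0)$, where the final string of zeros may be
empty. The entry $2$ can stand in any position $i$ with $d_i=4$. This
position determines all the chosen terms, and the contribution is
$-\lambda^{n-1}z^{P^{e_i}}$.
\end{proof}

\begin{lemma}\label{lem.lambda}
For every function $\Phi\colon\ZZ_{>0}\to\NN$ there is
$\lambda\in\FF_p[[z]]$ such that $\gamma(n)\neq0$ for all $n\geq0$, and
$\ord_z\gamma(n)\geq\Phi(n)$ for infinitely many $n$.
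\end{lemma}

\begin{proof}
We will choose integers $2=i_1<i_2<\cdots$. Given these, put $d_1=5$,
$d_{i_k}=4$ for all $k$, and $d_i=3$ for the remaining $i$. Let
$e_0=0$, $e_i=d_1+\cdots+d_i$, and
\[
D_k=P^{e_{i_k}},\qquad\lambda=\sum_{k\geq1}z^{D_k},\qquad
n_k=\sum_{i=0}^{i_k}P^{e_i}.
\]
Lemma~\ref{lem.walk} gives $\ord_z\gamma(n_k)\geq D_{k+1}$. Since $n_k$
and $D_k$ depend only on $i_1,\ldots,i_k$, we can choose $i_{k+1}$
recursively so that $D_{k+1}\geq\max\{\Phi(n_k),kD_k\}$.

Liouville's argument shows that $\lambda$ is transcendental over
$\FF_p(z)$. Indeed, suppose that $H(z,\lambda)=0$ for a nonzero
polynomial $H$ over $\FF_p$, and put $\lambda_k=\sum_{j\leq k}z^{D_j}$.
The polynomial $H(z,\lambda_k)$ has degree at most $D_k\deg H$, and it
is divisible by $z^{D_{k+1}}$. Hence it is zero for all large $k$. This
gives infinitely many roots of $H(z,\cdot)$, a contradiction.

Finally, $\gamma(n)$ is given by a polynomial in $\lambda$ and $z$ over
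$\FF_p$. The coefficient of $\lambda^nz^0$ in this polynomial is the
constant term of $(1+w^{1-P^3}+w^{1-P^4}+w^{1-2P^4})^n$, which is $1$.
Therefore $\gamma(n)\neq0$.
\end{proof}

We now translate these properties into statements about test ideals.
For $n\geq1$, let $Q_n$ be the least power of $p$ greater than $An$,
and consider the open interval
\[
U_n=\Big(\frac{n}{Q_n},\ \frac{n}{Q_n}+\frac{1}{AQ_n}\Big)\subseteq(0,1).
\]

\begin{proposition}\label{prop.window}
Let $0<\alpha<1$ and $\theta=(1-\alpha)/A$.
\begin{enumerate}
\item If $\gamma(n)\neq0$ for all $n$, then
$\tau((xy)^{\alpha}f^t)\not\subseteq(x,y)$ for every $t<\theta$.
\item Suppose that $\{p^e(1-\alpha)\}\in U_n$ and
$\ord_z\gamma(n)\geq NA^2Q_np^e$ for some integers $e\geq0$ and
$n,N\geq1$. Then $\tau((xy)^{\alpha}f^t)\subseteq(x,y,z^N)$ for some
$t<\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a,b\in\NN$, write $G^a=\sum_jg_jw^j$ and $s=Aa+b$. Then
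\begin{equation}\label{eq.expand}
(xy)^bf^a=\sum_jg_jx^{s+j}y^{s-j},\quad\text{with }g_j\in\FF_p[[z]]
\text{ and }g_0=\gamma(a).
\end{equation}

For (1), let $q$ be a power of $p$, and take $a=\lceil tq\rceil$ and
$b=\lceil\alpha q\rceil$. Since $At+\alpha<1$, we have $s<q$ when $q$
is large. The term with $j=0$ in (\ref{eq.expand}) then shows that
$(xy)^bf^a\notin(x,y)^{[q]}$.

For (2), take $q=A^2Q_np^e$, $a=\lfloor\theta q\rfloor$ and
$b=\lfloor\alpha q\rfloor$. We have $\theta q=AQ_np^e(1-\alpha)$, so
the definition of $U_n$ gives
\[
a=A(n+Q_na')<\theta q,\quad\text{where }a'=\lfloor p^e(1-\alpha)\rfloor.
\]
The integer $q-s=A(\theta q-a)+(\alpha q-b)$ is less than $A+1$. Hence
all terms of (\ref{eq.expand}) with $|j|\geq A$ lie in $(x^q,y^q)$.
Since $a$ is divisible by $A$, which is a power of $p$, every exponent
in $G^a$ is a multiple of $A$. Thus only the term with $j=0$ remains to
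be considered.

The exponents in $G^n$ have absolute value at most $An<Q_n$, while
those in $(G^{a'})^{Q_n}$ are multiples of $Q_n$. It follows that
\[
\gamma(a)=\big(\gamma(n)\gamma(a')^{Q_n}\big)^A\in(z^{Nq}).
\]
We conclude that $(xy)^bf^a\in(x,y,z^N)^{[q]}$. For $t=a/q<\theta$,
this gives
\[
\tau((xy)^{\alpha}f^t)\subseteq\tau((xy)^{b/q}f^{a/q})
=\big((xy)^bf^a\big)^{[1/q]}\subseteq(x,y,z^N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.acc}]
Adding $1$ to $\alpha$ multiplies the test ideals by $xy$, so we may
assume that $\alpha$ and $\alpha_0$ lie in $(0,1)$. Let $e_n(\alpha)$
be the least $e\geq0$ such that $\{p^e(1-\alpha)\}\in U_n$. This is a
measurable function of $\alpha$, finite whenever $\alpha$ is
disjunctive. We can therefore choose integers $E(n)\geq e_n(\alpha_0)$
such that $\{\alpha\mid e_n(\alpha)>E(n)\}$ has measure at most
$2^{-n}$. Let $B$ be the set of those $\alpha\in(0,1)$ such that
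$e_n(\alpha)\leq E(n)$ for all large $n$. It contains $\alpha_0$, and
it has measure one by the Borel--Cantelli Lemma.

Choose $\lambda$ as in Lemma~\ref{lem.lambda}, for the function
$\Phi(n)=nA^2Q_np^{E(n)}$. Fix $\alpha\in B$ and put
$\theta=(1-\alpha)/A$. By Proposition~\ref{prop.window}(1), for every
$t<\theta$ the image of $\tau((xy)^{\alpha}f^t)$ in
$R/(x,y)=\FF_p[[z]]$ is a nonzero ideal, say $(z^{\nu(t)})$. The
function $\nu$ is nondecreasing and right continuous. It is unbounded
on $[0,\theta)$, since Proposition~\ref{prop.window}(2) applies with
$e=e_n(\alpha)$ and $N=n$ for infinitely many $n$. The numbers
\[
t_N=\min\{t\in[0,\theta)\mid\nu(t)\geq N\},\qquad N>\nu(0),
\]
are therefore jumping exponents smaller than $\theta$. They converge to
$\theta$, because $\nu(t)$ is finite for each $t<\theta$.
\end{proof}

\begin{remark}
Accumulation also occurs for the multiples of a single $\RR$-divisor.
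Take an irrational $\alpha\in B$, and let
$D=\alpha\dv(xy)+\theta\dv(f)$. The proof of
Proposition~\ref{prop.window}(1) shows that
$\tau(R,cD)=\tau((xy)^{c\alpha}f^{c\theta})$ is not contained in
$(x,y)$ when $c<1$. In the proof of part (2) we have $b/q<\alpha$ and
$a/q<\theta$, so for every $N$ there is $c<1$ with
$\tau(R,cD)\subseteq(x,y,z^N)$. Hence the jumping exponents of
$c\mapsto\tau(R,cD)$ accumulate at $1$.
\end{remark}

\begin{remark}
Consider the set of numbers $\alpha>0$ such that the jumping exponents
of $t\mapsto\tau(\frb^{\alpha}\fra^t)$ are discrete for all nonzero
ideals $\fra$ and $\frb$ in all $F$-finite regular domains of
characteristic $p$. By Theorems~\ref{thm.main} and \ref{thm.acc}, this
set contains every almost periodic number and no disjunctive one. In
view of Example~\ref{ex.ap}, it has Hausdorff dimension one and
Lebesgue measure zero. We have not determined it exactly. For instance,
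neither theorem applies to $\alpha=\sum_{j\geq1}p^{-j!}$.
\end{remark}

\end{document}
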